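\documentclass[a4paper,10pt]{amsart}

\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbf{V}}
\newcommand{\Vi}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fin}{\mathsf{Fin}_*}
\newcommand{\Cat}{\mathsf{Cat}}
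\newcommand{\PCat}{\mathsf{PCat}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\Enr}{\mathsf{Enr}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Assn}{\mathsf{Ass}^{\mathrm{nu}}}
\newcommand{\Comn}{\mathsf{Com}^{\mathrm{nu}}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\vx}{\mathrm{vert}}

\title{Strict Models for Enriched Monoidal $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}
\begin{abstract}
We prove that symmetric monoidal dg categories over a commutative ring $k$ model symmetric monoidal $k$-linear $\infty$-categories if and only if $k$ is a $\mathbb{Q}$-algebra. The analogous statement for spectral categories holds unconditionally. Over a general base the unit is the only obstruction: non-unital monoidal and symmetric monoidal structures can always be rectified.
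\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\V$ be a symmetric monoidal model category with underlying $\infty$-category $\Vi$. Haugseng showed in \cite{Hau15} that, under mild assumptions, inverting the Dwyer--Kan equivalences between $\V$-enriched categories produces the $\infty$-category of $\Vi$-enriched $\infty$-categories. Thus dg categories over $k$ model \emph{$k$-linear $\infty$-categories}, by which we mean $\infty$-categories enriched in the derived $\infty$-category of $k$.

Enriched categories often carry a tensor product, and this can be understood in two ways. One can ask for a symmetric monoidal $\V$-category in the classical sense: $\otimes$ is a $\V$-functor, and the pentagon and the hexagon commute on the nose. Or one can ask for a commutative algebra in $\Vi$-enriched $\infty$-categories. The first notion is suited to computations, while the second is the one that localization and descent produce.

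The \emph{rectification problem} asks whether the two notions have the same homotopy theory. The general rectification theorems for algebras over operads do not apply to it, because the tensor product of enriched categories is not compatible with their model structure (see \cite{To07} for dg categories). To our knowledge the problem has been open even over a field of characteristic zero, and even in the weak form which only asks for a strict model of each object.

This paper solves the problem. The main result is Theorem \ref{main.thm}, which is complemented by Corollary \ref{weak.cor} and Theorem \ref{sharp.thm}. They give the following picture.
\begin{itemize}
\item Symmetric monoidal dg categories over $k$, localized at the quasi-equivalences, are equivalent to symmetric monoidal $k$-linear $\infty$-categories exactly when $k$ is a $\mathbb{Q}$-algebra.
\item Symmetric monoidal spectral categories are equivalent, in the same sense, to symmetric monoidal $\infty$-categories enriched in spectra.
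\item For every $\V$ as in Definition \ref{base.def}, the non-unital versions of monoidal and of symmetric monoidal categories rectify. Hence every monoidal or symmetric monoidal $\Vi$-enriched $\infty$-category has a strict model with a weak unit. This covers simplicial categories, and dg categories over any commutative ring.
\end{itemize}

The method comes from Caviglia's construction of the model structure on enriched coloured operads \cite{Ca14}, which builds on \cite{BM13}. There the category of operads is fibred over the sets of colours, each fibre is recognized as the algebras over an auxiliary coloured operad, and the homotopy theories of the fibres are glued. The hypotheses needed on $\V$ are dictated by the way the symmetric groups act on the auxiliary operad.

We fibre monoidal categories, both strict and $\infty$-categorical, over sets $C$ of tensor generators. The fibre over $C$ consists of the algebras over an $\infty$-operad $\Q_C$ which does not depend on the base of enrichment. The central point is that $\Q_C$ is an ordinary operad in sets, and that it is $\Sigma$-free in the non-unital cases (Proposition \ref{discrete.prop}). The fibres can therefore be rectified by known theorems, although the total category cannot. The tree combinatorics of \cite{Ca14} is replaced by a computation with directed graphs, given in Appendix \ref{app}.

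The closest earlier results are of two kinds. Enriched $\infty$-operads were rectified by Chu and Haugseng \cite{CH20}, and $\infty$-properads in characteristic zero by Chu and Hackney \cite{CH22}. Model structures on strict enriched props are constructed in \cite{Ca15}, and $\infty$-props are considered in \cite{HK24}. These results do not produce a strict tensor functor on a model of a given monoidal $\infty$-category. On the other hand, Nikolaus and Sagave \cite{NSa17} and Arakawa \cite{Ar26} represent presentably symmetric monoidal $\infty$-categories by symmetric monoidal model categories. There the tensor product is strict, but the hom objects still have to be derived, and fibrant objects need not be closed under the tensor product. Our models have a strict tensor product and the correct hom objects simultaneously.

The idea of concentrating all the weakness in the units is due to Simpson \cite{Si98}, and was carried out for simply connected $3$-types by Joyal and Kock \cite{JK07}. A strict but non-unital tensor product for modules over $E_\infty$-algebras appears in \cite{KM95}.

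In the last section we show that a strict unit cannot be obtained in the remaining dg cases.

\section{Preliminaries}

We use the language of \cite{HTT} and \cite{HA}, and identify ordinary categories with their nerves. The $\infty$-category of spaces is $\Sp$. An \emph{operad} is a coloured symmetric operad in sets. An operad $Q$ is \emph{$\Sigma$-free} if $\Sigma_r$ acts freely on $\coprod_{i_1,\dots,i_r}Q(i_1,\dots,i_r;j)$ for every $r$ and every colour $j$.

The letter $\Op$ always stands for one of the one-coloured operads
\[
\Ass,\qquad \Com,\qquad \Assn,\qquad \Comn .
\]
The last two are obtained from the first two by removing the nullary operation, and are called \emph{non-unital}.

\subsection{Localizations}

For a functor $g\colon\A\to\B$ let $W_g$ be the class of morphisms that $g$ inverts. We call $g$ a \emph{localization} if it induces an equivalence $\A[W_g^{-1}]\simeq\B$. A localization is essentially surjective.

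\begin{lemma}\label{loc.lemma}
Let $f\colon\A\to\B$ be a localization and $g\colon \B\to\C$ a functor.
\begin{enumerate}[(a)]
\item If $gf$ is a localization, then so is $g$.
\item If $g$ is a localization, and every morphism in $W_g$ is equivalent in the arrow category to the image of a morphism of $\A$, then $gf$ is a localization.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $\Z$, restriction along $f$ is a fully faithful functor $\Fun(\B,\Z)\to\Fun(\A,\Z)$. So restriction along $g$ is fully faithful if and only if restriction along $gf$ is, and it remains to identify the essential images.

In (a), if $h\colon\B\to\Z$ inverts $W_g$, then $hf$ inverts $W_{gf}$. Hence $hf\simeq h'gf$ for some $h'$, and $h\simeq h'g$. In (b), a functor inverting $W_{gf}$ inverts $W_f$, so it has the form $hf$. By hypothesis $h$ inverts $W_g$, so it factors through $g$.
\end{proof}

The next statement is a form of \cite[Proposition 2.1.4]{Hi16}.

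\begin{prop}\label{fibre.prop}
Let $f$ be a functor between cartesian fibrations over the same base. If $f$ preserves cartesian morphisms and is a localization on each fibre, then $f$ is a localization.
\end{prop}

The following criterion also goes back to \cite{Hi16}.

\begin{lemma}\label{lift.lemma}
Let $g\colon\A\to\B$ be a functor. Suppose that for every $m\geq 0$ and every functor $[m]\to\B$, the $\infty$-category of its lifts to $\A$ is weakly contractible. Then $g$ is a localization.
\end{lemma}
\begin{proof}
Let $\Fun([m],\A)^{W}$ consist of all functors $[m]\to\A$ and the natural transformations with components in $W_g$. It maps to the space $\Map([m],\B)$, and the fibres are the $\infty$-categories of lifts. Its classifying space is therefore $\Map([m],\B)$. In other words, the Rezk nerve of $(\A,W_g)$ is the complete Segal space of $\B$. By \cite[Theorem 3.8]{MG19}, the complete Segal space associated to the Rezk nerve is that of $\A[W_g^{-1}]$.
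\end{proof}

\subsection{Rectification of algebras}

\begin{defi}\label{base.def}
A \emph{base} is a combinatorial symmetric monoidal model category $\V$ with cofibrant unit, which has a set of generating cofibrations with cofibrant domains.
\end{defi}

Examples are simplicial sets, the category $\Ch(k)$ of unbounded chain complexes over a commutative ring with the projective model structure, and symmetric spectra of simplicial sets with the flat stable model structure.

From now on $\V$ is a base and $\gamma\colon\V\to\Vi$ is its localization at the weak equivalences. The $\infty$-category $\Vi$ is presentably symmetric monoidal. The functor $\gamma$ is lax symmetric monoidal, and strong on cofibrant objects \cite[Theorem A.7]{NSc18}.

\begin{defi}
The base $\V$ \emph{rectifies} an operad $Q$ if $\gamma_*\colon\Alg_Q(\V)\to\Alg_Q(\Vi)$ is a localization.
\end{defi}

We need two known rectification theorems.

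\begin{prop}\label{rect.prop}\
\begin{enumerate}
\item Every base rectifies every $\Sigma$-free operad \cite[Theorem 7.3.1]{WY24}.
\item Every operad is rectified by $\Ch(k)$ when $k$ is a $\mathbb{Q}$-algebra \cite[Theorem 4.1.1]{Hi15}, and by symmetric spectra \cite[Theorem 7.11]{PS18}, \cite{PS19}.
\end{enumerate}
\end{prop}

The references state these results for the subcategory of cofibrant algebras. In (1) cofibrancy refers to a semi-model structure, and for spectra it refers to a positive model structure with the same weak equivalences. In each case there is a functorial cofibrant replacement, so the cofibrant algebras have the same localization as all algebras.

\subsection{Enriched \texorpdfstring{$\infty$}{infinity}-categories}\label{enr.sec}

Let $\W$ be a presentably symmetric monoidal $\infty$-category. We have in mind $\Vi$, $\Sp$ and the ordinary category $\V$ itself.

For a space $X$ let $\Delta^\op_X\to\Delta^\op$ be the left fibration classified by $[k]\mapsto X^{k+1}$. A \emph{$\W$-precategory} $\A$ with space of objects $\ob\,\A=X$ is a $\Delta^\op_X$-algebra in $\W$. These are the categorical algebras of \cite{GH15}, and they form an $\infty$-category $\PCat(\W)$. We use the following facts from \cite[\S\S4--5]{GH15}; see also \cite{Hau23}.

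\begin{enumerate}[(E1)]
\item $\PCat(\W)$ is symmetric monoidal. The space of objects of $\A\otimes\B$ is $\ob\,\A\times\ob\,\B$, and its hom objects are $\A(a,a')\otimes\B(b,b')$.
\item The complete precategories, or \emph{$\W$-enriched $\infty$-categories}, form a reflective subcategory $\Cat(\W)$. The reflection $L$ inverts exactly the fully faithful and essentially surjective functors, and is compatible with the tensor product. A functor with complete target is essentially surjective if and only if it is surjective on $\pi_0\ob$.
\item $\PCat(\Sp)$ is the $\infty$-category of Segal spaces, with the cartesian product.
\item $\Cat(\V)$ is the $(2,1)$-category of small $\V$-categories, $\V$-functors and natural isomorphisms, with the usual tensor product.
\end{enumerate}

By (E2) and \cite[Proposition 2.2.1.9]{HA}, $L$ induces a reflection of $\Alg_\Op(\PCat(\W))$ onto $\Alg_\Op(\Cat(\W))$, which is computed on underlying precategories.

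The objects of $\Alg_\Op(\Cat(\Vi))$ are the \emph{$\Op$-monoidal $\Vi$-enriched $\infty$-categories}. By (E4) and Mac Lane's coherence theorem, $\Alg_\Op(\Cat(\V))$ is the $(2,1)$-category of classical \emph{$\Op$-monoidal $\V$-categories}. These are monoidal or symmetric monoidal $\V$-categories, with or without unit according to $\Op$, with strong (symmetric) monoidal functors and monoidal natural isomorphisms.

\section{The fibration over the colours}

\subsection{Fixing the objects}

Let $M$ be an $\Op$-algebra in spaces, viewed as a functor $M\colon\Op^\otimes\to\Sp$ satisfying the Segal condition. Let
\[
\Pa_M\longrightarrow \Op^\otimes\times\Delta^\op
\]
be the left fibration classified by $(x,[k])\mapsto M(x)^{k+1}$. A morphism of $\Pa_M$ is \emph{inert} if its images in $\Op^\otimes$ and $\Delta^\op$ are inert. We regard $\Pa_M$ as lying over $\Fin$ by means of the smash product: an object over $(x,[k])$, with $x$ over $\langle n\rangle$, is sent to $\langle n\rangle\wedge\langle k\rangle$. We write $\Alg_{\Pa_M}(\W)$ for the $\infty$-category of functors $\Pa_M\to\W^\otimes$ over $\Fin$ which preserve inert morphisms.

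\begin{lemma}\label{pattern.lemma}
The functor $\ob\colon\Alg_\Op(\PCat(\W))\to\Alg_\Op(\Sp)$ is the cartesian fibration classified by $M\mapsto\Alg_{\Pa_M}(\W)$. Its cartesian morphisms are the fully faithful ones.
\end{lemma}
\begin{proof}
This is an unwinding of the construction of the tensor product in (E1). Let $\Mon$ be the $\infty$-category of monoidal $\infty$-categories, and let $\Enr\to\Mon$ be the cocartesian fibration classified by $\PCat(-)$. An object of $\Enr$ is a triple $(X,\mathcal{U},\A)$, where $\A$ is a $\mathcal{U}$-precategory with space of objects $X$. A morphism over $f\colon X\to X'$ and $\varphi\colon\mathcal{U}\to\mathcal{U}'$ is a map of $\Delta^\op_X$-algebras $\varphi_*\A\to f^*\A'$.

More generally, a functor $(X,\mathcal{U})\colon K\to\Sp\times\Mon$ determines two cocartesian fibrations over $K\times\Delta^\op$, with fibres $\Delta^\op_{X(z)}$ and $\mathcal{U}(z)^\otimes$ over $z\in K$. Lifts of $(X,\mathcal{U})$ to $\Enr$ correspond to functors from the first to the second, over $K\times\Delta^\op$, which preserve inert morphisms over each object of $K$. This is the usual description of functor $\infty$-categories in families; see \cite[Corollary 3.2.2.13]{HTT} and \cite[\S7]{GHN17}.

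Products in $\Enr$ are the external products $(X\times X',\mathcal{U}\times\mathcal{U}',\A\boxtimes\A')$. The symmetric monoidal structure of $\PCat(\W)$ is the pullback of $\Enr^\times\to\Mon^\times$ along the commutative monoid $\langle n\rangle\mapsto\W^n$ in $\Mon$. So an $\Op$-algebra in $\PCat(\W)$ over $M$ is a lift of $(M,\W)\colon\Op^\otimes\to\Sp\times\Mon$ to $\Enr$ which satisfies the Segal condition.

Take $K=\Op^\otimes$. The first cocartesian fibration is $\Pa_M$, and the second is the pullback of $\W^\otimes$ along the smash product. A lift is thus a functor $\Pa_M\to\W^\otimes$ over $\Fin$ which preserves the inert morphisms lying over identities of $\Op^\otimes$.

The Segal condition says that the precategory attached to $x\in\Op^\otimes$ is the external product of those attached to the components of $x$. This holds exactly when the functor also preserves the inert morphisms lying over identities of $\Delta^\op$. Every inert morphism is a composite of these two kinds, so the fibre over $M$ is $\Alg_{\Pa_M}(\W)$.

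The same argument with $K=J\times\Op^\otimes$ describes $J$-indexed diagrams. It shows that cartesian lifts exist and are given by restriction along $\Pa_M\to\Pa_{M'}$. Finally, a morphism of $\Pa_M$-algebras is invertible if and only if it is invertible on hom objects, which gives the last assertion.
\end{proof}

Composition with $\gamma\colon\V^\otimes\to\Vi^\otimes$ now defines a functor
\[
\gamma_*\colon\Alg_\Op(\PCat(\V))\longrightarrow\Alg_\Op(\PCat(\Vi))
\]
over $\Alg_\Op(\Sp)$. It applies $\gamma$ to the hom objects, so it preserves fully faithful functors and essentially surjective functors.

\begin{defi}
The \emph{comparison functor} is
\[
\Phi_\Op=L\gamma_*\colon\Alg_\Op(\Cat(\V))\longrightarrow\Alg_\Op(\Cat(\Vi)).
\]
\end{defi}

For a $\V$-category $\A$, let $\pi_0\A$ be the category with the same objects and with hom sets $\mathrm{Ho}(\V)(\mathbf{1},\A(x,y))$. By (E2), $\Phi_\Op$ inverts a functor $f$ if and only if $f$ is a weak equivalence on hom objects and $\pi_0f$ is essentially surjective. These functors are the \emph{Dwyer--Kan equivalences}. For dg categories they are the quasi-equivalences.

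\subsection{Props}

Until the end of Section \ref{main.sec} we assume that $\Op$ is $\Com$, $\Comn$ or $\Assn$. Let $F\colon\Sp\to\Alg_\Op(\Sp)$ be the free algebra functor. For a set $C$, the algebra $F(C)$ is respectively
\begin{itemize}
\item the groupoid of finite $C$-labelled sets;
\item the groupoid of non-empty finite $C$-labelled sets;
\item the set of non-empty words in $C$.
\end{itemize}
In the non-unital cases, \emph{word} will always mean non-empty word. In all three cases a word determines a point of $F(C)$, and every component of $F(C)$ contains such a point. Let $I_C$ be the set of pairs of words in $C$.

\begin{defi}
The $\infty$-category $\Prop_\Op(\W)$ is the pullback of $\Alg_\Op(\PCat(\W))\to\Alg_\Op(\Sp)$ along $F\colon\Set\to\Alg_\Op(\Sp)$. Its fibre over $C$ is denoted by $\Prop_\Op(\W)_C$, and $C$ is called the set of \emph{colours}.
\end{defi}

\begin{rmk}\label{strict.rmk}
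For $\W=\V$ this is an ordinary category. An object amounts to an $\Op$-monoidal $\V$-category whose objects are the words in $C$, and whose tensor product is strictly associative and given on objects by concatenation. If $\Op=\Com$, it is also strictly unital. The morphisms are the strict functors sending colours to colours. In particular $\Prop_{\Com}(\V)$ is the usual category of coloured props in $\V$.
\end{rmk}

By Lemma \ref{pattern.lemma}, $\Prop_\Op(\W)\to\Set$ is a cartesian fibration. Its fibres are categories of algebras:

\begin{lemma}\label{operad.lemma}
For every set $C$ there is an $\infty$-operad $\Q_C$, with an essentially surjective map from $I_C$ to its colours, and there are equivalences
\[
\Prop_\Op(\W)_C\simeq\Alg_{\Q_C}(\W)
\]
compatible with lax symmetric monoidal functors in $\W$. Evaluation at the colour $(a,b)$ corresponds to $\A\mapsto\A(a,b)$.
\end{lemma}
\begin{proof}
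With its inert morphisms marked, $\Pa_{F(C)}$ is an $\infty$-preoperad. Let $\Pa_{F(C)}\to\Q_C^\otimes$ be a fibrant replacement \cite[Proposition 2.1.4.6]{HA}. Restriction along this map gives the required equivalences.

The objects of $\Pa_{F(C)}$ over $\langle1\rangle$ form the space $F(C)\times F(C)$. Let $\Q'$ be the full suboperad of $\Q_C$ on the colours equivalent to their images. An object of $\Pa_{F(C)}$ over $\langle m\rangle$ has an inert morphism over each projection $\langle m\rangle\to\langle 1\rangle$, so $\Pa_{F(C)}\to\Q_C^\otimes$ factors through $\Q'$. By the universal property, the identity of $\Q_C$ factors through $\Q'$. Hence $\Q'=\Q_C$.
\end{proof}

\subsection{Rectification of the fibres}

We determine $\Q_C$ from its free algebras in spaces. Let $E$ be a set with a map $(s,t)\colon E\to I_C$. The free $\Q_C$-algebra in $\Sp$ with a generator of colour $i(e)=(s(e),t(e))$ for each $e\in E$ is given by
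\begin{equation}\label{free.eq}
\mathrm{Free}(E)(j)\simeq\coprod_{r\geq0}\Big(\coprod_{(e_1,\dots,e_r)\in E^r}\Q_C\big(i(e_1),\dots,i(e_r);j\big)\Big)_{h\Sigma_r},
\end{equation}
see \cite[\S3.1.3]{HA}.

In Appendix \ref{app} we compute the same object in another way. By Proposition \ref{free.prop}, $\mathrm{Free}(E)(a,b)$ is the groupoid $\G(a,b)$ of directed acyclic graphs with vertices labelled in $E$, ordered inputs spelling $a$, and ordered outputs spelling $b$. For $\Op=\Assn$ the graphs are required to be planar.

\begin{prop}\label{discrete.prop}
The $\infty$-operad $\Q_C$ is equivalent to an operad with set of colours $I_C$. This operad is $\Sigma$-free if $\Op$ is non-unital.
\end{prop}
\begin{proof}
Suppose first that $\Op$ is non-unital, and take $E=I_C$. By Lemma \ref{aut.lemma}(b) the groupoids $\G(a,b)$ are discrete. A $\Sigma_r$-space whose homotopy orbits are discrete is itself discrete, with a free action. So \eqref{free.eq} shows that the operation spaces of $\Q_C$ are discrete, and that the symmetric groups act freely.

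Now let $\Op=\Com$ and fix $i_1,\dots,i_r,j\in I_C$. Take $E=\{1,\dots,r\}$ with $i(m)=i_m$. Regard the commutative monoid $\mathbb{N}^E$ as a $\Q_C$-algebra via $\Q_C\to\Com$. Consider the map of algebras $\mathrm{Free}(E)\to\mathbb{N}^E$ which sends each generator to the corresponding basis element. By \eqref{free.eq}, the preimage of $(1,\dots,1)$ in $\mathrm{Free}(E)(j)$ is $\Q_C(i_1,\dots,i_r;j)$.

Counting the vertices with each label is a map of algebras $\G\to\mathbb{N}^E$ with the same values on the generators, so it is the same map. Thus $\Q_C(i_1,\dots,i_r;j)$ is the groupoid of those graphs in $\G(j)$ in which each label occurs exactly once. It is discrete by Lemma \ref{aut.lemma}(a).

In both cases $\Q_C$ has discrete operation spaces, so it is equivalent to its homotopy operad. Pulling this back along the essentially surjective map from $I_C$ gives an equivalent operad with set of colours $I_C$.
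\end{proof}

\begin{cor}\label{prop.cor}
Suppose that $\Op$ is non-unital, or that $\Op=\Com$ and $\V$ rectifies every operad. Then $\gamma_*\colon\Prop_\Op(\V)\to\Prop_\Op(\Vi)$ is a localization.
\end{cor}
\begin{proof}
It is a functor between cartesian fibrations over $\Set$ which preserves cartesian morphisms. On the fibre over $C$ it is $\Alg_{\Q_C}(\V)\to\Alg_{\Q_C}(\Vi)$. This is a localization by Proposition \ref{discrete.prop}, together with Proposition \ref{rect.prop}(1) in the non-unital case. We conclude by Proposition \ref{fibre.prop}.
\end{proof}

\section{The rectification theorem}\label{main.sec}

\subsection{Forgetting the colours}

We first show that the choice of tensor generators is homotopically irrelevant.

\begin{prop}\label{forget.prop}
The completion functor $L\colon\Prop_\Op(\W)\to\Alg_\Op(\Cat(\W))$ is a localization.
\end{prop}
\begin{proof}
Consider the $\infty$-category of triples $(C,\C,u)$, where $C$ is a set, $\C\in\Alg_\Op(\Cat(\W))$, and $u\colon C\to\ob\,\C$ is a map of spaces. Call $u$ \emph{generating} if $F(C)\to\ob\,\C$ is surjective on $\pi_0$. A prop $\A$ with colours $C$ gives the triple
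\[
(C,\ L\A,\ C\to\ob\,\A\to\ob\,L\A),
\]
which is generating by (E2). We claim that this identifies $\Prop_\Op(\W)$ with the full subcategory of generating triples.

Let $\A$ and $\A'$ be props with colours $C$ and $C'$, and fix $\varphi\colon C\to C'$. The morphism $\A'\to L\A'$ is fully faithful, hence cartesian. So the space of morphisms $\A\to\A'$ over $\varphi$ is the fibre of
\[
\Map(\A,L\A')\longrightarrow\Map(F(C),\ob\,L\A')
\]
over the composite $F(C)\to F(C')\to\ob\,L\A'$. The source of this map is $\Map(L\A,L\A')$, and its target is $\Map_\Sp(C,\ob\,L\A')$. The fibre is therefore the space of morphisms of triples over $\varphi$.

Next, given a generating triple $(C,\C,u)$, let $\A\to\C$ be the cartesian lift of $F(C)\to\ob\,\C$. It is fully faithful and essentially surjective, so $\C\simeq L\A$. This proves the claim.

Now let $\C_\bullet\colon[m]\to\Alg_\Op(\Cat(\W))$ be a diagram. By the claim, its lifts form the full subcategory of $\Fun([m],\Sp)_{/\ob\,\C_\bullet}$ on the diagrams of sets $C_\bullet$ for which every $C_i\to\ob\,\C_i$ is generating.

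This subcategory is non-empty. Indeed, choose a set $A_i$ of representatives for the components of each $\ob\,\C_i$. Left Kan extension from the set of objects of $[m]$ gives a lift with $C_i=\coprod_{l\leq i}A_l$. The subcategory is also closed under binary coproducts. For a fixed lift $B_\bullet$, the natural maps
\[
C_\bullet\longrightarrow C_\bullet\sqcup B_\bullet\longleftarrow B_\bullet
\]
then show that it is weakly contractible. Lemma \ref{lift.lemma} applies.
\end{proof}

\subsection{Rectification}

We can now glue the fibres and obtain the main result.

\begin{thm}\label{main.thm}
Let $\V$ be a base. Assume one of the following:
\begin{enumerate}
\item $\Op$ is $\Assn$ or $\Comn$;
\item $\Op=\Com$, and $\V$ rectifies every operad.
\end{enumerate}
Then $\Phi_\Op$ induces an equivalence
\[
\Alg_\Op(\Cat(\V))[\mathrm{DK}^{-1}]\simeq\Alg_\Op(\Cat(\Vi))
\]
between the localization of $\Op$-monoidal $\V$-categories at the Dwyer--Kan equivalences and the $\infty$-category of $\Op$-monoidal $\Vi$-enriched $\infty$-categories.

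The functor $\Prop_\Op(\V)\to\Alg_\Op(\Cat(\Vi))$ is a localization as well. In particular, every $\Op$-monoidal $\Vi$-enriched $\infty$-category has a model which is strict in the sense of Remark \ref{strict.rmk}.
\end{thm}
\begin{proof}
Consider the square
\[
\xymatrix{\Prop_\Op(\V)\ar[r]^{\gamma_*}\ar[d]_{L} & \Prop_\Op(\Vi)\ar[d]^{L}\\
\Alg_\Op(\Cat(\V))\ar[r]^{\Phi_\Op} & \Alg_\Op(\Cat(\Vi)).}
\]
It commutes: $\A\to L\A$ is fully faithful and essentially surjective, and $\gamma_*$ preserves these properties, so $L\gamma_*\A\to L\gamma_*L\A$ is an equivalence. The top functor is a localization by Corollary \ref{prop.cor}. The vertical functors are localizations by Proposition \ref{forget.prop}.

Let $h\colon\B\to\B'$ be a morphism of $\Prop_\Op(\Vi)$ which is inverted by $L$, and let $\varphi$ be its map of colours. Then $h$ is fully faithful, hence cartesian over $\varphi$. Choose $\A'\in\Prop_\Op(\V)$ with $\gamma_*\A'\simeq\B'$ in the fibre. Since $\gamma_*$ preserves cartesian morphisms, $h$ is equivalent to the image of $\varphi^*\A'\to\A'$.

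By Lemma \ref{loc.lemma}(b) the diagonal of the square is a localization. By Lemma \ref{loc.lemma}(a), so is $\Phi_\Op$.
\end{proof}

\begin{exm}
By Proposition \ref{rect.prop}(2), the second case of the theorem applies to $\Ch(k)$ for any $\mathbb{Q}$-algebra $k$. Thus every symmetric monoidal $k$-linear $\infty$-category is equivalent to a symmetric monoidal dg category. Two such dg categories are equivalent as symmetric monoidal $k$-linear $\infty$-categories if and only if they are connected by a zig-zag of symmetric monoidal quasi-equivalences. The same holds for spectral categories.

The first case applies in addition to simplicial sets, and to $\Ch(k)$ for every commutative ring $k$.
\end{exm}

\subsection{Weak units}

A unit in a monoidal $\infty$-category is determined by the non-unital structure. The first case of the theorem therefore has consequences for unital structures over any base. The following definition is the homotopical form of the notion of unit studied in \cite{Ko08} and \cite{JK07}.

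\begin{defi}
A \emph{weak unit} in a non-unital monoidal $\V$-category $\A$ is an object $e$ such that $e\otimes e\cong e$ in $\pi_0\A$, and such that $e\otimes-$ and $-\otimes e$ are Dwyer--Kan equivalences.
\end{defi}

\begin{cor}\label{weak.cor}
Let $\V$ be any base. The $\infty$-category of monoidal (resp.\ symmetric monoidal) $\Vi$-enriched $\infty$-categories is equivalent to a subcategory of
\[
\Alg_{\Assn}(\Cat(\V))[\mathrm{DK}^{-1}]\qquad\big(\text{resp. }\Alg_{\Comn}(\Cat(\V))[\mathrm{DK}^{-1}]\big).
\]
Its objects are the categories that admit a weak unit, and its morphisms are those that send weak units to weak units.
\end{cor}
\begin{proof}
By \cite[\S\S5.4.3--5.4.4]{HA}, forgetting the unit identifies associative (resp.\ commutative) algebras with a subcategory of the non-unital ones. Its objects are the algebras that have a quasi-unit, and its morphisms are those preserving quasi-units. In $\Cat(\Vi)$, a quasi-unit is an object $e$ for which $l=e\otimes-$ and $-\otimes e$ are homotopic to the identity.

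By Theorem \ref{main.thm} it suffices to show that the quasi-units of $\Phi_\Op(\A)$ are the weak units of $\A$. A quasi-unit is clearly a weak unit. If $e$ is a weak unit, then $l$ is an equivalence and
\[
l\circ l\simeq(e\otimes e)\otimes-\simeq l .
\]
Hence $l\simeq\id$. The same argument applies to $-\otimes e$.
\end{proof}

\begin{exm}
An $E_2$-algebra in $\Vi$ is the same as a monoidal precategory with one object. So every $E_2$-algebra is modelled by a strictly associative non-unital monoidal $\V$-category in which all objects are weak units. For simplicial sets this applies to $\Omega^2X$, for any pointed simply connected space $X$. It is an analogue, without truncation, of the theorem of Joyal and Kock \cite{JK07} on $3$-types.
\end{exm}

\section{Strict units}

We show that Theorem \ref{main.thm} covers all the cases in which monoidal or symmetric monoidal dg categories rectify.

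Let $\Op$ be $\Ass$ or $\Com$, and put $n=2$ or $n=\infty$ accordingly. The point is the initial $\Op$-algebra in $\Sp$. For $\A\in\Alg_\Op(\PCat(\W))$ let $\Omega\A$ be the restriction of $\A$ along $*\to\ob\,\A$. This is the endomorphism object of the unit. It lies in the fibre over $*$, which is
\[
\Alg_\Op(\Alg_{\Ass}(\W))\simeq\Alg_{E_n}(\W)
\]
by the additivity theorem \cite[\S5.1.2]{HA}.

\begin{lemma}\label{unit.lemma}
If $\Phi_\Op$ is essentially surjective, then every $E_n$-algebra in $\Vi$ is equivalent to $\gamma_*B$ for a commutative monoid $B$ in $\V$.
\end{lemma}
\begin{proof}
The functor $\Omega$ commutes with $\gamma_*$ and inverts fully faithful morphisms. Regard an $E_n$-algebra $A$ as an object of the fibre over $*$, and suppose that $LA\simeq\Phi_\Op(\A)$. Then
\[
A\simeq\Omega LA\simeq\Omega L\gamma_*\A\simeq\gamma_*\Omega\A .
\]
Here $\Omega\A$ is an $E_n$-algebra in the ordinary category $\V$ with $n\geq2$, that is, a commutative monoid.
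\end{proof}

\begin{thm}\label{sharp.thm}
Let $k$ be a non-zero commutative ring and $\V=\Ch(k)$.
\begin{enumerate}
\item The following are equivalent: $\Phi_{\Com}$ is a localization; $\Phi_{\Com}$ is essentially surjective; $k$ is a $\mathbb{Q}$-algebra.
\item $\Phi_{\Ass}$ is not essentially surjective.
\end{enumerate}
\end{thm}
\begin{proof}
If $k$ is a $\mathbb{Q}$-algebra, then $\Phi_\Com$ is a localization by Theorem \ref{main.thm}, and in particular it is essentially surjective.

Suppose that $\Phi_\Op$ is essentially surjective, and let $A$ be the free $E_n$-algebra over $k$ on a generator of degree $0$. By Lemma \ref{unit.lemma} there is an equivalence $\psi\colon A\to\gamma_*B$ with $B$ a commutative dg algebra. The image of the generator is represented by a $0$-cycle of $B$, which defines a map of commutative dg algebras $k[x]\to B$. Since $A$ is free, $\psi$ factors up to homotopy through $\gamma_*k[x]$. Therefore $H_i(A)=0$ for $i\neq0$.

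For $n=2$ the homology of $A$ is the sum of the homologies of the braid groups. It contains $H_1(\mathbb{Z};k)=k\neq0$ in degree $1$, which proves (2).

For $n=\infty$ the homology of $A$ is $\bigoplus_rH_*(\Sigma_r;k)$. For a prime $p$, the group $H_{2p-3}(\Sigma_p;\mathbb{Z})$ has a direct summand $\mathbb{Z}/p$. So $H_{2p-3}(\Sigma_p;k)$ contains $k/pk$. It follows that every prime is invertible in $k$.
\end{proof}

The same argument, with $\mathbb{N}$ in place of $k[x]$, shows that neither $\Phi_\Ass$ nor $\Phi_\Com$ is essentially surjective for simplicial sets.

\appendix

\section{Free monoidal \texorpdfstring{$\infty$}{infinity}-categories}\label{app}

Let $\Op$ be $\Com$, $\Comn$ or $\Assn$. Fix a set $C$ and a set $E$ with a map $(s,t)\colon E\to I_C$. Recall that the words $s(e)$ and $t(e)$ are non-empty when $\Op$ is non-unital. We describe the free object of $\Prop_\Op(\Sp)_C$ on morphisms $e\colon s(e)\to t(e)$.

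That free strict props are described by graphs is classical. The $\infty$-categorical statement is closely related to the description of $\infty$-properads by Barkan and Steinebrunner \cite{BS22} and, in the planar case, to the pasting theorem of Hackney, Ozornova, Riehl and Rovelli \cite{HORR23}. We give a direct proof in the form that we need.

\subsection{Graphs}

A \emph{graph} $\Gamma$ has a finite set of edges labelled in $C$ and a finite set $\vx(\Gamma)$ of vertices labelled in $E$. A vertex $v$ with label $e$ comes with lists of edges $\inn(v)$ and $\out(v)$, whose labels spell $s(e)$ and $t(e)$. We require that:
\begin{itemize}
\item each edge occurs at most once in the lists $\inn(v)$ taken together, and at most once in the lists $\out(v)$ taken together;
\item the relation ``$\out(v)$ meets $\inn(w)$'' generates a strict partial order $v<w$ on the vertices.
\end{itemize}
Isomorphisms of graphs preserve labels and lists. An edge is an \emph{input} of $\Gamma$ if it lies in no $\out(v)$, and an \emph{output} if it lies in no $\inn(v)$. An edge can be both. A graph is \emph{elementary} if no two distinct vertices are comparable.

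\begin{lemma}\label{aut.lemma}
An automorphism of $\Gamma$ which fixes every input is the identity, provided that
\begin{enumerate}[(a)]
\item the vertices have distinct labels, or
\item every list $\inn(v)$ is non-empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Each edge is an input or lies in some $\out(v)$, so it suffices to show that the vertices are fixed. This is clear in case (a). In case (b) we use induction along the partial order. The first edge of $\inn(v)$ is an input or lies in $\out(w)$ for some $w<v$. Hence it is fixed, and so is $v$.
\end{proof}

Let $\mathcal{L}(\Gamma)$ be the lattice of downward closed subsets of $\vx(\Gamma)$. For $D\subseteq D'$ in $\mathcal{L}(\Gamma)$, the \emph{slice} $\Gamma[D,D']$ is the graph with vertices $D'\setminus D$ whose edges are those lying in no $\inn(v)$ with $v\in D$ and in no $\out(w)$ with $w\notin D'$. The labelled set $\Gamma[D,D]$ is the \emph{cut} at $D$.

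The inputs and outputs of $\Gamma[D,D']$ are the cuts at $D$ and at $D'$, and a slice of a slice is a slice. The graph $\Gamma$ is the union of $\Gamma[\emptyset,D]$ and $\Gamma[D,\vx(\Gamma)]$ along the cut at $D$. Conversely, two graphs can be glued along any label-preserving bijection from the outputs of the first to the inputs of the second. In the non-unital cases all cuts of a non-empty graph are non-empty.

\subsection{Planar graphs}

In this subsection $\Op=\Assn$. Suppose that the cut at $D$ is totally ordered, and let $v$ be a minimal vertex outside $D$. We say that $v$ \emph{can be applied} if the list $\inn(v)$ is a block of consecutive edges of the cut. Applying $v$ replaces this block by $\out(v)$, which orders the cut at $D\cup\{v\}$.

A \emph{planar graph} is a graph with a total order on its inputs such that the vertices can be applied one after the other, along some linear extension of their partial order.

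\begin{lemma}\label{planar.lemma}
In a planar graph the vertices can be applied along every linear extension. The resulting order on the cut at $D$ depends only on $D$.
\end{lemma}
\begin{proof}
Suppose that $w$ is applied immediately after $v$, and that $v$ and $w$ are incomparable. The step at $v$ changes a list $\alpha\,\inn(v)\,\beta$ into $\alpha\,\out(v)\,\beta$. The block $\inn(w)$ is disjoint from the non-empty block $\out(v)$, so it lies inside $\alpha$ or inside $\beta$. Hence $w$ can be applied before $v$, with the same result after both steps.

Any two linear extensions are connected by such exchanges. If both have $D$ as an initial segment, the exchanges can be made inside $D$ and inside its complement. This proves both claims.
\end{proof}

It follows that slices of planar graphs are planar. Gluing two planar graphs along an order-preserving bijection gives a planar graph. So does disjoint union, where the orders on the cuts are concatenated. Planar graphs have no non-trivial automorphisms, by Lemma \ref{aut.lemma}(b).

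\subsection{The Segal space of graphs}

An \emph{$\Op$-graph} is a graph if $\Op=\Com$, a non-empty graph if $\Op=\Comn$, and a non-empty planar graph if $\Op=\Assn$. Let $\G_k$ be the groupoid of $\Op$-graphs $\Gamma$ equipped with a chain
\[
\emptyset=D_0\subseteq D_1\subseteq\dots\subseteq D_k=\vx(\Gamma)
\]
in $\mathcal{L}(\Gamma)$. A map $\alpha\colon[l]\to[k]$ sends this object to $\Gamma[D_{\alpha(0)},D_{\alpha(l)}]$ with the chain $D_{\alpha(i)}\setminus D_{\alpha(0)}$. This defines a simplicial groupoid $\G$ with $\G_0\simeq F(C)$. By the description of gluing above, $\G$ is a Segal space.

Disjoint union commutes with taking slices. It makes $\G$ a simplicial symmetric monoidal groupoid for $\Op=\Com$, and a non-unital one for $\Op=\Comn$. For $\Op=\Assn$ it makes $\G$ equivalent to a simplicial semigroup. By (E3), in each case $\G$ is an object of $\Prop_\Op(\Sp)_C$.

The mapping space $\G(a,b)$ is the groupoid of $\Op$-graphs with orders on the inputs and on the outputs spelling $a$ and $b$. In the planar case these are the orders given by the planar structure. Each $e\in E$ determines a point of $\G(s(e),t(e))$, the \emph{corolla} with one vertex labelled $e$ and no further edges.

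Let $X\subseteq\G$ be the simplicial subalgebra consisting of the elementary graphs. We regard sets and simplicial sets as discrete and levelwise discrete simplicial spaces, and apply $F$ levelwise.

\begin{lemma}\label{elem.lemma}
The corollas define a pushout square of simplicial $\Op$-algebras in $\Sp$
\[
\xymatrix{F(E\times\partial\Delta^1)\ar[r]^-{(s,t)}\ar[d] & F(C)\ar[d]\\
F(E\times\Delta^1)\ar[r] & X,}
\]
where $F(C)$ is constant.
\end{lemma}
\begin{proof}
Pushouts are computed levelwise. The $k$-simplices of $\Delta^1$ outside $\partial\Delta^1$ are indexed by $\{1,\dots,k\}$, so in degree $k$ the pushout is
\[
F\big(C\sqcup(E\times\{1,\dots,k\})\big).
\]
An elementary graph is uniquely a disjoint union of single edges and corollas, and these have no non-trivial automorphisms. In the planar case the union is ordered, since by Lemma \ref{planar.lemma} each $\inn(v)$ is a block of the inputs. A chain $D_\bullet$ on an elementary graph is the same as an arbitrary function from the vertices to $\{1,\dots,k\}$. Hence $X_k$ is the free $\Op$-algebra on the same set, and the comparison map matches the generators.
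\end{proof}

\subsection{Filtration by the number of vertices}

For a finite poset $P$ with lattice of downward closed subsets $\mathcal{L}$, let $\partial N\mathcal{L}$ be the simplicial subset of the nerve $N\mathcal{L}$ formed by the chains that do not contain both $\emptyset$ and $P$.

\begin{lemma}\label{poset.lemma}
If $P$ has two distinct comparable elements, then $\partial N\mathcal{L}\to N\mathcal{L}$ is inner anodyne.
\end{lemma}
\begin{proof}
Let $B$ be the nerve of $\mathcal{L}\setminus\{\emptyset,P\}$. Then
\[
N\mathcal{L}=\Delta^0\star B\star\Delta^0,\qquad\partial N\mathcal{L}=(\Delta^0\star B)\cup(B\star\Delta^0).
\]
By hypothesis, the set $A$ of minimal elements of $P$ is a vertex of $B$. For every vertex $D$ of $B$ the set $D\cap A$ is non-empty and proper, so the inclusions $D\supseteq D\cap A\subseteq A$ contract $B$. (This is a classical argument in poset topology.) Thus $\{A\}\to B$ is anodyne.

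To a monomorphism $K\to K'$ associate the inclusion
\[
j\colon(\Delta^0\star K\star\Delta^0)\cup(\Delta^0\star K')\cup(K'\star\Delta^0)\longrightarrow\Delta^0\star K'\star\Delta^0 .
\]
For a horn $\Lambda^m_i\to\Delta^m$ with $0\leq i\leq m$, this is the inner horn $\Lambda^{m+2}_{i+1}\to\Delta^{m+2}$. The monomorphisms for which $j$ is inner anodyne form a weakly saturated class, as in \cite[Lemma 2.1.2.3]{HTT}. This class therefore contains $\{A\}\to B$.

For this monomorphism the target of $j$ is $N\mathcal{L}$. Its source is obtained from $\partial N\mathcal{L}$ by attaching the $2$-simplex $\emptyset\subset A\subset P$ along $\Lambda^2_1$.
\end{proof}

A map of simplicial spaces is a \emph{Segal equivalence} if it is inverted by the reflection onto Segal spaces. Segal equivalences are closed under pushouts, composition and colimits of arrows. They include the inner anodyne maps of simplicial sets \cite[Lemma 3.5]{JT07}.

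\begin{lemma}\label{segal.lemma}
The inclusion $X\to\G$ is a Segal equivalence.
\end{lemma}
\begin{proof}
Let $\G^{(r)}\subseteq\G$ consist of the graphs which are elementary or have at most $r$ vertices. This is a simplicial subspace, with $\G^{(1)}=X$ and $\mathrm{colim}_r\,\G^{(r)}=\G$.

For $r\geq2$, let $\Gamma$ run through representatives of the isomorphism classes of non-elementary $\Op$-graphs with $r$ vertices. Send a chain $D_0\subseteq\dots\subseteq D_k$ in $\mathcal{L}(\Gamma)$ to the slice $\Gamma[D_0,D_k]$ with its induced chain. Automorphisms of $\Gamma$ restrict to isomorphisms between slices. This defines the bottom map in the square
\[
\xymatrix{\coprod_\Gamma\big(\partial N\mathcal{L}(\Gamma)\big)_{h\Aut(\Gamma)}\ar[r]\ar[d] & \G^{(r-1)}\ar[d]\\
\coprod_\Gamma\big(N\mathcal{L}(\Gamma)\big)_{h\Aut(\Gamma)}\ar[r] & \G^{(r)},}
\]
where the homotopy orbits are the action groupoids. The top map exists because a chain in $\partial N\mathcal{L}(\Gamma)$ gives a slice with fewer than $r$ vertices.

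In degree $k$ both vertical maps are inclusions of unions of components. On the left, the complement is the sum of the action groupoids of the groups $\Aut(\Gamma)$ on the chains with $D_0=\emptyset$ and $D_k=\vx(\Gamma)$. On the right, it is the groupoid of non-elementary $\Op$-graphs with $r$ vertices equipped with such a chain. The bottom map is an equivalence between these complements, so the square is a pushout.

The left map is a Segal equivalence by Lemma \ref{poset.lemma}. Hence so is the right map, for every $r$, and so is $X\to\G$.
\end{proof}

\begin{prop}\label{free.prop}
For every $Y\in\Prop_\Op(\Sp)_C$, evaluation at the corollas is an equivalence
\[
\Map_{\Prop_\Op(\Sp)_C}(\G,Y)\longrightarrow\prod_{e\in E}Y(s(e),t(e)).
\]
In other words, $\G\simeq\mathrm{Free}(E)$.
\end{prop}
\begin{proof}
The reflection onto Segal spaces is compatible with cartesian products \cite[Theorem 7.1]{Re01}. It therefore induces a reflection on $\Op$-algebras, computed on underlying simplicial spaces. By Lemma \ref{segal.lemma}, restriction is an equivalence
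\[
\Map(\G,Y)\longrightarrow\Map(X,Y)
\]
between spaces of maps of simplicial $\Op$-algebras.

Since $X_0=\G_0=F(C)$, this equivalence lies over $\Map(F(C),Y_0)$. Pass to the fibres over the given identification $F(C)\simeq Y_0$. On the left we obtain the mapping space in $\Prop_\Op(\Sp)_C$. On the right we obtain $\prod_{e}Y(s(e),t(e))$, by Lemma \ref{elem.lemma}.
\end{proof}

\end{document}
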